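\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{sublemma}{}[thm]

\title[Networks determined by their average distances]{Binary tree-child networks without short cycles are determined by their average distances and by their $f$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighted phylogenetic network gives two natural distances between its leaves: the path length averaged over the displayed trees, and the $f_2$-statistic to which admixture graphs are fitted. Level-$1$ networks whose cycles have length at least five are known to be identifiable from average distances, while level-$2$ networks in general are not. Xu and An\'e asked how sparse a network has to be to remain identifiable. We show that no bound on the level is needed. A binary tree-child network with generic weights and no ``short cycles'' is determined, with its weights, by either distance. Moreover, it is determined among \emph{all} binary networks with at most as many reticulations. In particular, it suffices that all cycles have length at least six, in the network and in the networks obtained from it by removing reticulations with their descendants, and the number six is best possible. It follows that almost all binary networks with a fixed number of reticulations are generically identifiable from either distance.
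\end{abstract}

\maketitle

\section{Introduction}

Distances between pairs of taxa are among the cheapest summaries of genomic data. For trees they lose nothing, since an unrooted phylogenetic tree with positive edge lengths is determined by the distances between its leaves~\cite{SS03}. In a network, two leaves may be joined by many paths. Tree-child networks are essentially determined by the multisets of lengths of these paths~\cite{BS16}, and suitably weighted normal networks by the shortest lengths~\cite{BHMS18}. However, a distance computed from a whole genome is an average over loci that have followed different paths.

There are two standard models for such an average on a weighted network $N$. The \emph{average distance} $D_N(x,y)$, introduced by Willson~\cite{W12}, is the expected distance between $x$ and $y$ in a random tree displayed by $N$. The \emph{$f_2$-statistic} $d_N(x,y)$ is the expected squared difference of the allele frequencies at $x$ and $y$ when $N$ is read as an admixture graph~\cite{P12}. The $f_3$- and $f_4$-statistics are linear combinations of $f_2$-statistics. Admixture graphs are routinely fitted to these statistics, and many different graphs often fit the same data~\cite{M23}. It is therefore important to know when exact data single out one network.

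Willson showed that the average distances determine the edge lengths of certain normal networks once the network is known~\cite{W12}, and gave a reconstruction method that is proved to work if there is a single cycle~\cite{W13}. The strongest identifiability theorem of which we are aware is due to Xu and An\'e~\cite{XA23} (see~\cite{SL26} for a recent survey). It concerns level-$1$ networks, that is, networks with disjoint cycles, and includes the following statement. Here and throughout, networks are semi-directed and arcs entering reticulations have length zero, as neither the root nor these lengths can be recovered~\cite{XA23}.

\begin{thm}\label{level1}
Let $N_1$ and $N_2$ be weighted binary level-$1$ networks on $X$ whose cycles all have length at least five. Then $D_{N_1}=D_{N_2}$ if and only if $N_1\cong N_2$.
\end{thm}

Beyond level $1$, partial information is known to be recoverable, such as a refinement of the tree of blobs~\cite{XA23} and certain circular orders~\cite{RBXA}. On the other hand, level-$2$ networks are not identifiable, even generically~\cite{XA23}. In the introduction to~\cite{XA23}, Xu and An\'e ask \emph{how sparse a network must be for identifiability to survive}. We show that it is enough to exclude a few local configurations.

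A \emph{pruning} of a tree-child network is obtained by deleting a possibly empty set of reticulations, together with all their descendants, and suppressing the vertices of degree two. Following~\cite{FS25}, reticulations $u$ and $v$ are \emph{near-stack} if the child $p$ of $u$ is a tree vertex and a parent of $v$. We then call $u,p,v$ a \emph{near-stack path}. A cycle in a pruning of $N$ is a \emph{short cycle} of $N$ if
\begin{enumerate}[(S1)]
\item it has length at most four, or
\item it has length five and contains two reticulations, or
\item it has length six and contains a near-stack path $u,p,v$, where $u$ lies on a cycle of length five in some pruning of $N$.
\end{enumerate}
Weights are \emph{generic} if they are algebraically independent over $\mathbb Q$, which excludes only a set of measure zero. Our main result is the next theorem.

\begin{thm}\label{main}
Let $N$ be a binary tree-child network on $X$ with $r$ reticulations, no short cycles, and generic weights. Let $M$ be any weighted binary network on $X$ with at most $r$ reticulations. If $D_M=D_N$, or if $d_M=d_N$, then $M\cong N$ as weighted networks.
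\end{thm}

Note that $M$ need not be tree-child and its weights are arbitrary. Thus $N$ is the unique most parsimonious explanation of its distances. Some restriction on $M$ is unavoidable, because cycles of length three can be inserted without being detected~\cite{XA23}. The theorem applies to the networks of Theorem~\ref{level1}, and to the binary members of the class $\mathfrak C_5$ of galled networks that Allman et al.~\cite{AABR25} identify from quartet concordance factors. It also allows a blob to contain arbitrarily long sequences of reticulations, each descending from the previous one.

\begin{cor}\label{cor}
The conclusion of Theorem~\ref{main} holds, for generic weights, for
\begin{enumerate}[{\rm (i)}]
\item every binary tree-child network whose prunings have no cycle of length less than six, and
\item all but a proportion $O(n^{-1/2})$ of the binary networks with $n$ leaves and $r$ reticulations, for each fixed $r$.
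\end{enumerate}
In {\rm (i)}, six cannot be replaced by five for either distance.
\end{cor}

We will see that neither (S1) nor (S2) can be dropped from the definition of a short cycle. We have not been able to decide whether (S3) is needed.

\begin{conj}\label{conj}
Theorem~\ref{main} remains true if cycles of type {\rm (S3)} are allowed.
\end{conj}

The plan of the proof comes from the work of Francis and Semple~\cite{FS25} on rooted triples, which builds on~\cite{BS16, LS20}: recognise a removable leaf from the data, delete it, apply induction, and show that there is only one place to put it back. We recognise a leaf below a reticulation by counting the algebraically independent distances that are lost when the leaf is deleted. This count can be bounded in an arbitrary network, which is why nothing is assumed about the shape of $M$. Algebraic independence of coordinates has previously been used to distinguish phylogenetic models by Hollering and Sullivant~\cite{HS21}.

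Section~\ref{prelim} gives the definitions and reduces average distances to $f_2$-statistics. Section~\ref{properties} explains why (S1) and (S2) are excluded and develops the linear algebra we need. Removable leaves are recognised in Section~\ref{recognition}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proof}, and Section~\ref{discussion} discusses what remains open.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a finite set of size $n\ge 2$.

\medskip\noindent{\bf Networks.}
A \emph{(binary) network} on $X$ is a finite connected graph with undirected \emph{edges} and directed \emph{arcs}, parallel arcs being allowed, that has the following properties.
\begin{enumerate}[(i)]
\item The vertices of degree one, the \emph{leaves}, are the elements of $X$. All other vertices have degree three.
\item Each vertex is the head of no arc or of two arcs. In the second case it is a \emph{reticulation}, and the tails of the two arcs are its \emph{parents}. The other non-leaf vertices are \emph{tree vertices}.
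\item Deleting the arcs leaves a forest. Its components can be ordered $T_0,\dots,T_r$ so that $T_0$ contains no reticulation and, for $i\ge1$, the tree $T_i$ contains exactly one reticulation $v_i$, whose parents lie in earlier components.
\end{enumerate}
We call the $T_i$ the \emph{components} of the network. A rooted binary phylogenetic network gives such a graph when its root is suppressed and only the arcs entering reticulations keep their directions. Counting degrees shows that a network has $2n-3+r$ edges.

A \emph{cherry} is a pair of leaves with a common neighbour, and a \emph{reticulation leaf} is a leaf adjacent to a reticulation. No arc leaves $T_r$, so every network with $n\ge 3$ has a cherry or a reticulation leaf. The common neighbour of a cherry is incident with three edges, since otherwise it would lie in $T_0$ and exactly one arc would leave $T_0$.

\medskip\noindent{\bf Weights and distances.}
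A \emph{weighting} gives each edge $g$ a length $\ell_g>0$ and each arc $a$ a probability $\gamma_a\in(0,1)$, where the two probabilities at each reticulation sum to one. The \emph{weights} are the lengths together with one probability for each reticulation, so there are $2n-3+2r$ of them. Isomorphisms of weighted networks fix $X$ and preserve lengths and probabilities. When a vertex incident with two edges is suppressed, their lengths are added.

Choose one arc at each reticulation, independently and with the given probabilities. With the edges, the chosen arcs form a spanning tree. The \emph{average distance} $D(u,w)$ is the expected length of the path between the vertices $u$ and $w$ in this tree, where arcs have length zero.

Fix a root in $T_0$, and regard $v_i$ as the root of $T_i$. This gives a meaning to \emph{above} and \emph{below} in each component. The path from $u$ to the root of $T_0$ in the random spanning tree is the \emph{lineage} of $u$. Let $\pi_g(u)$ be the probability that it uses the edge $g$, and let $z_u=(\sqrt{\ell_g}\,\pi_g(u))_g$. The \emph{$f_2$-statistic} is
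\[
d(u,w)=\sum_g\ell_g\big(\pi_g(u)-\pi_g(w)\big)^2=\|z_u-z_w\|^2 .
\]
Moving the root replaces some $\pi_g$ by $1-\pi_g$, and so does not change $d$. Within a component, both $d$ and $D$ are the usual path length. We write $d_N$ and $D_N$ for the restrictions of $d$ and $D$ to pairs of leaves of $N$.

Let $V$ be the space $\mathbb R^X$ modulo the constant vectors. The \emph{flow} of an edge $g$ is $\pi_g=(\pi_g(x))_{x\in X}$, and the \emph{position} of a vertex $u$ is $\varphi(u)=(-\frac12 d(u,x))_{x\in X}$, both regarded as elements of $V$. Expanding the squares gives
\begin{equation}\label{difference}
\varphi(u)-\varphi(w)=\sum_g \ell_g\big(\pi_g(u)-\pi_g(w)\big)\pi_g .
\end{equation}
In particular, the positions of the interior points of an edge $g$ form an open segment $S(g)$ with direction $\pi_g$. If a reticulation $v$ has parents $p$ and $q$, with probabilities $\gamma$ and $1-\gamma$, then $z_v=\gamma z_p+(1-\gamma)z_q$. Therefore
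\begin{align}
d(v,w)&=\gamma d(p,w)+(1-\gamma)d(q,w)-\gamma(1-\gamma)d(p,q),\label{stewart}\\
\varphi(v)&=\gamma\varphi(p)+(1-\gamma)\varphi(q).\label{convex}
\end{align}

The first lemma allows us to work with $d$ alone.

\begin{lem}\label{transfer}
For each network $N$, there is an injective map $\Phi$ from weightings of $N$ to weightings of $N$ such that $D_N$ under $\theta$ equals $d_N$ under $\Phi(\theta)$. The map $\Phi$ commutes with isomorphisms and preserves genericity.
\end{lem}

\begin{proof}
For a reticulation $v$ as in (\ref{stewart}), put $\omega_v=\gamma(1-\gamma)D(p,q)$, and let $\beta_v(u)$ be the probability that the lineage of $u$ visits $v$. Define
\[
d^+(u,w)=d(u,w)+\sum_v\omega_v\big(\beta_v(u)-\beta_v(w)\big)^2.
\]
Then $d^+=D$ within each component. Let $u$ lie in the component of $v$ and let $w$ lie in an earlier component. As in (\ref{stewart}),
\[
d^+(u,w)=d(u,v)+\omega_v+\gamma d^+(p,w)+(1-\gamma)d^+(q,w)-\gamma(1-\gamma)d^+(p,q),
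\]
while $D(u,w)=d(u,v)+\gamma D(p,w)+(1-\gamma)D(q,w)$. So $d^+=D$ by induction along the order of the components.

Starting at $v$, follow outgoing arcs until reaching a reticulation, possibly $v$ itself, that is incident with an edge $h$. Let $c$ be the product of the probabilities of the arcs followed. Then $\beta_v=c\pi_h$ on $X$, so the term of $v$ in $d^+$ is obtained by adding $c^2\omega_v$ to $\ell_h$. Let $\Phi$ make all of these additions. The amount added to a length is a non-negative polynomial in the probabilities and in the lengths of edges in earlier components. Hence $\Phi$ is the restriction of a polynomial automorphism over $\mathbb Q$, and the lemma follows.
\end{proof}

\noindent{\bf Deleting a leaf.}
If $x$ is in a cherry of $M$, then $M-x$ is obtained by deleting $x$ and suppressing its neighbour. Deleting a reticulation leaf from an arbitrary network needs more care. In the next lemma, subdividing an arc means replacing it by an edge followed by an arc.

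\begin{lem}\label{delete}
Let $M$ be a weighted network on $X$ with $n\ge3$, with $k$ reticulations, and with no parallel arcs. Let $x$ be a leaf adjacent to a reticulation with parents $p$ and $q$. Then there is a weighted network $M'$ on $X-\{x\}$, with at most $k-1$ reticulations, such that $d_{M'}$ is the restriction of $d_M$. If $M'$ has exactly $k-1$ reticulations, then $M$ is obtained from $M'$ by subdividing edges or arcs with $p$ and $q$ and joining these to a new reticulation adjacent to $x$.
\end{lem}

\begin{proof}
Delete $x$ and its neighbour. Then repeatedly perform the first of the following operations that applies.
\begin{enumerate}[(a)]
\item Delete a tree vertex of degree one or a reticulation of degree two.
\item Delete a tree vertex that is incident with just two arcs. Such a vertex is all of $T_0$, both arcs enter $v_1$, and $v_1$ becomes a tree vertex.
\item If a tree vertex is incident with just an edge $g$ and an arc, contract $g$ and add $c^2\ell_g$ to $\ell_h$. Here $h$ is the first edge reached by following arcs from that vertex, and $c$ is the product of their probabilities.
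\item Suppress a tree vertex that is incident with just two edges.
\end{enumerate}
No operation changes $d$ between the remaining tree vertices and leaves. For (c), this is because $\pi_g=c\pi_h$ on those vertices if the root is placed away from the vertex being removed. The process ends with a network $M'$. If it loses no further reticulation, then the distinct vertices $p$ and $q$ are tree vertices, each is removed by (c) or (d), and nothing else happens.
\end{proof}

\noindent{\bf Tree-child networks and prunings.}
A network is \emph{tree-child} if no reticulation is the tail of an arc and no vertex is the tail of two arcs. (Such networks are also called strongly tree-child.) In a tree-child network, each reticulation $v$ is incident with a unique edge $h(v)$. A tree vertex is either \emph{branching}, that is, incident with three edges, or is incident with two edges and an arc into some reticulation $v$. Its \emph{triad} consists of its three edges in the first case, and of its two edges and $h(v)$ in the second. A \emph{chain} is a maximal path in a component whose interior vertices are not branching.

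Formally, a \emph{pruning} retains a set of components that includes $T_0$ and contains the parents of each of its reticulations, deletes the other components, and suppresses the vertices of degree two. It is again tree-child, and $d$ is unchanged on the remaining vertices. We write $N_i$ for the pruning that retains $T_0,\dots,T_i$, and $Y_i$ for its leaf set. If $b$ is a reticulation leaf, then $N-b$ denotes the pruning that deletes the component of $b$. We say that $b$ is \emph{attached} to the edges of $N-b$ on which the parents of its reticulation lie.

\section{Properties of Tree-Child Networks}\label{properties}

We first show why (S1) and (S2) are excluded. Local replacements of this kind are due to Xu and An\'e~\cite{XA23}, and we include the argument for completeness.

\begin{lem}\label{necessary}
Let $N$ be a tree-child network that itself contains a cycle as in {\rm (S1)} or {\rm (S2)}. For a non-empty open set of weightings of $N$, there is a weighted network $M\not\cong N$ with the same number of reticulations and with $d_M=d_N$.
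\end{lem}

\begin{proof}
For $\sigma\in V$, let $Q(\sigma)$ be the function $(x,y)\mapsto(\sigma(x)-\sigma(y))^2$, so that $d_N=\sum_g\ell_gQ(\pi_g)$. For $t'\neq0$, we have
\begin{equation}\label{trade}
Q(\sigma+t\pi)=\tfrac{t}{t'}\,Q(\sigma+t'\pi)+\big(1-\tfrac{t}{t'}\big)Q(\sigma)+t(t-t')\,Q(\pi).
\end{equation}
If a parent of a reticulation $v$ is incident with edges $g$ and $g'$, and its arc has probability $t$, then $\pm\pi_g=\pm\pi_{g'}+t\pi_{h(v)}$ for suitable signs.

A cycle of length at most four consists of one reticulation $v$ and a path of one or two edges between its parents. Changing the probabilities at $v$ changes the flows of only these edges. By (\ref{trade}), a small change can be offset by changing the lengths of these edges, of the other edges at the parents of $v$, and of $h(v)$.

A cycle as in (S2) consists of an edge $up$, arcs $(p,v)$ and $(q,v)$, an edge $qp'$, and an arc $(p',u)$. Let $q'$ be the other parent of $u$, and let $\lambda$ and $\mu$ be the probabilities of $(p',u)$ and $(q,v)$. To form $M$, delete the arcs $(p,v)$ and $(q',u)$, contract $up$, and add a vertex $w$, an edge $q'w$, and arcs $(w,u)$ and $(w,v)$. Keep $\lambda$, and replace $\mu$ by $\mu'=\mu+\lambda(1-\mu)$. The lineages of $u$ and $v$ pass directly to $q'$ with the same probabilities as before. So the flow of $q'w$ is $(1-\lambda)\pi_{up}$, and the only surviving edge whose flow changes is $qp'$. Give $q'w$ the length $\ell_{up}/(1-\lambda)^2$, and apply (\ref{trade}) to $qp'$ with $t=\mu$ and $t'=\mu'$. The resulting lengths are positive whenever $\ell_{h(v)}>\ell_{qp'}$. Finally, $M\not\cong N$ since $M$ is not tree-child.
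\end{proof}

Call a weighted network \emph{good} if it is tree-child, has no short cycles, and has generic weights. If $N$ is good, then so is each pruning of $N$. So is $N-b$ when $b$ is in a cherry, since deleting $b$ changes no cycle of any pruning. Hence $N$ can be built from a single edge through a sequence of good networks: to pass from $N_{i-1}$ to $N_i$, attach a reticulation leaf and then grow $T_i$ by creating cherries.

A pair $(e,f)$ of edges of a good network is \emph{admissible} if attaching a new reticulation leaf to $e$ and $f$ creates no short cycle. It is a \emph{quartet pair} if there is an edge $st\notin\{e,f\}$, with $s$ and $t$ branching, such that $e$ is incident with $s$ and $f$ with $t$. We call $st$ its \emph{middle edge}, and the edges incident with $s$ or $t$ its \emph{five edges}. We will use two observations.
\begin{enumerate}[(O1)]
\item If both parents of a reticulation $v$ of a good network lie in $T_j$, then the path between them contains at least two branching vertices. To see this, apply (S1) to the pruning that retains $T_0,\dots,T_j$ and the component of $v$.
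\item The edges of an admissible pair are distinct and do not lie in a common triad. This follows from (S1) and (S2).
\end{enumerate}

For the rest of this section, $N$ is good. Root it at a leaf $o$ of $T_0$, and represent each element of $V$ by the vector that vanishes at $o$. Let $X_i$ consist of $o$ and the leaves of $T_i$. If we place the label $o$ at $v_i$ when $i\ge1$, then $T_i$ is a subdivision of a binary phylogenetic tree on $X_i$ whose edges are the chains. The following facts are immediate from the definition of a lineage.
\begin{enumerate}[(F1)]
\item The flow of an edge $g$ of $T_i$ is non-negative and vanishes on the leaves of earlier components. On $X_i$, it is the indicator vector of the non-empty set of leaves below $g$.
\item At a tree vertex, the flow of the edge above is the sum of the flows of the edges below, plus $\gamma_a\pi_{h(v)}$ if an arc $a$ leaves the vertex and enters $v$.
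\item The flows $\pi_{h(v_1)},\dots,\pi_{h(v_r)}$ are linearly independent, by (F1).
\end{enumerate}

For vertices $u$ and $w$, let $U(u,w)$ be the span of the flows $\pi_g$ with $\pi_g(u)\ne\pi_g(w)$. Let $K$ be the field generated by the probabilities. All values $\pi_g(u)$ lie in $K$, and the lengths are algebraically independent over $K$. So (\ref{difference}) gives the following.
\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item If a subspace of $V$ is defined over $K$ and contains $\varphi(u)-\varphi(w)$, then it contains $U(u,w)$.
\end{enumerate}

\begin{lem}\label{separate}
Let $i\ge1$. The restriction of $U(u,w)$ to $Y_{i-1}$ has dimension at least three if
\begin{enumerate}[{\rm (i)}]
\item $u$ and $w$ are the parents of $v_i$, or
\item $u$ lies in $T_i$ and $w$ lies in an earlier component.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. Let $p$ and $q$ be the parents of $v_i$. If they lie in one component $T_j$, then by (O1) the path between them meets three chains, whose flows are independent on $X_j$. If they lie in different components, then (ii) applies with a smaller index. This proves (i).

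For (ii), let $g$ satisfy $\pi_g(p)\neq\pi_g(q)$. Then $g$ lies in a component before $T_i$, so $\pi_g(u)=\gamma\pi_g(p)+(1-\gamma)\pi_g(q)$, where $\gamma$ is the probability of $(p,v_i)$. The values $\pi_g(p)$, $\pi_g(q)$, and $\pi_g(w)$ are polynomials in the probabilities at other reticulations. By genericity, $\pi_g(u)\ne\pi_g(w)$. Thus $U(p,q)\subseteq U(u,w)$.
\end{proof}

\begin{lem}\label{triads}
The flows of two distinct edges of $N$ are linearly independent. If the flows of three distinct edges are dependent, then these edges form a triad.
\end{lem}

\begin{proof}
Consider a linear relation, with all coefficients non-zero, between the flows of two or three distinct edges. Let $T_i$ be the earliest component containing one of them. By (F1), restricting to $X_i$ shows that either at least two of the edges lie in $T_i$ and all those in $T_i$ lie on one chain, or there are three edges on three chains that meet at a branching vertex.

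In the second case, let $e$ be the edge above the branching vertex, and $f$ and $g$ the other two. The relation must be $\pi_e-\pi_f-\pi_g=0$. By (F2), the left side is a sum of non-zero non-negative vectors, one for each arc leaving $T_i$ between the three edges. So there is no such arc, and the edges form a triad.

In the first case, note that if $e$ is above $f$ on a chain, then
\begin{equation}\label{chain}
\pi_e-\pi_f=\sum_{a=(p,v)}\gamma_a\pi_{h(v)}\neq0,
\end{equation}
where the sum is over the arcs that leave the chain between $e$ and $f$. As $\pi_e=\pi_f$ on $X_i$, this proves the first statement. By (O1), the arcs leaving a chain have distinct heads. So if $e$, $f$, and $g$ lie in this order on a chain, then $\pi_e-\pi_f$ and $\pi_f-\pi_g$ are independent by (F3), and there is no relation.

It remains to consider the case that (\ref{chain}) equals $c\pi_g$, where $g$ is in a later component. Let $T_j$ be the earliest component entered by an arc of the sum, and let $a$ be that arc. By (F1), $g$ lies in $T_j$ and $c=\gamma_a$. But $\pi_g\le\pi_{h(v_j)}$ in each coordinate. Hence $a$ is the only arc in the sum, and $\pi_g=\pi_{h(v_j)}$. So $g=h(v_j)$, and $\{e,f,g\}$ is a triad.
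\end{proof}

For edges $e$ and $f$, let $H(e,f)$ be the affine hull of $S(e)\cup S(f)$. If $u$ and $w$ are ends of $e$ and $f$, its space of directions is
\[
W(e,f)=\langle\pi_e,\ \pi_f,\ \varphi(u)-\varphi(w)\rangle .
\]
We also put $U(e,f)=\langle\pi_e,\pi_f\rangle+U(u,w)$. Neither space depends on the choice of ends.

\begin{lem}\label{span}
Let $(e,f)$ be an admissible pair of $N$. Then $W=W(e,f)$ has dimension three. Furthermore, the following hold.
\begin{enumerate}[{\rm (i)}]
\item If $(e,f)$ is a quartet pair, then the edges with flow in $W$ are its five edges.
\item Otherwise, $\dim U(e,f)\ge4$, and the only edges with flow in $W$ are $e$ and $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(e,f)$ is a quartet pair in $T_i$ with middle edge $st$. Then $W=\langle\pi_e,\pi_f,\pi_{st}\rangle$, and this contains the flows of the five edges by (F2). Deleting $s$ and $t$ divides $X_i$ into four parts. Restriction to $X_i$ maps $W$ isomorphically onto the three-dimensional space of vectors that are constant on each part.

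Let $\pi_g\in W$. The edge $g$ is not in an earlier component, as $W$ vanishes on the leaves of those components. It is not in a later component, as then $\pi_g$ would vanish on $X_i$. So $g$ lies in $T_i$, and $\pi_g$ is constant on the four parts. Thus $\pi_g$ agrees on $X_i$ with the flow of one of the five edges, and hence agrees with it everywhere. Now (i) follows from Lemma~\ref{triads}.

Next suppose that $(e,f)$ is not a quartet pair. If $e$ lies in $T_i$ and $f$ in an earlier component, then the restriction of $U(e,f)$ to $Y_{i-1}$ has dimension at least three by Lemma~\ref{separate}, and $\pi_e$ is in its kernel. So $\dim U(e,f)\ge4$. If $e$ and $f$ both lie in $T_i$, then $U(e,f)$ is spanned by the flows along the path that starts with $e$ and ends with $f$. By (O1), at least two interior vertices of this path are branching. If three are, the flows span a space of dimension at least four on $X_i$. If only two are, they span a space of dimension three on $X_i$, and some interior vertex is the tail of an arc. The difference of the two flows at that vertex is non-zero and vanishes on $X_i$. Again $\dim U(e,f)\geq4$.

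By (F4), $W$ is therefore not contained in any subspace of dimension at most three that is defined over $K$. Hence $\dim W=3$, and every flow in $W$ lies in $\langle\pi_e,\pi_f\rangle$. Now (ii) follows from (O2) and Lemma~\ref{triads}.
\end{proof}

Let $b$ be a reticulation leaf attached to the edges $e$ and $f$ of $N-b$. Say the parents of its reticulation are at distances $\alpha$ and $\beta$ below the upper ends $u$ and $w$ of $e$ and $f$, and have probabilities $\gamma$ and $1-\gamma$. By (\ref{convex}), on $X-\{b\}$ we have
\begin{equation}\label{attach}
\varphi(b)=\varphi(w)+\gamma\big(\varphi(u)-\varphi(w)\big)+\gamma\alpha\,\pi_e+(1-\gamma)\beta\,\pi_f .
\end{equation}

\begin{lem}\label{weights}
The weights of a good network $N$ lie in the field generated by the values of $d_N$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. If $\{a,b\}$ is a cherry and $y$ is a third leaf, the pendant edge at $b$ has length $\frac12(d(a,b)+d(b,y)-d(a,y))$, and similarly for $a$. The other weights come from those of $N-b$. If $b$ is a reticulation leaf, then by Lemma~\ref{span} the linear system (\ref{attach}) has a unique solution for $\gamma$, $\gamma\alpha$, and $(1-\gamma)\beta$. The length of the pendant edge at $b$ then follows from (\ref{stewart}) and any one distance from $b$.
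\end{proof}

\section{Detecting Cherries and Reticulation Leaves From Distances}\label{recognition}

Cherries are recognised in the same way as for trees.

\begin{lem}\label{cherry}
Let $N$ be a good network with $n\ge3$, and let $x$ and $y$ be distinct leaves. Then $\{x,y\}$ is a cherry if and only if $d(x,z)-d(y,z)$ is the same for all $z\in X-\{x,y\}$.
\end{lem}

\begin{proof}
The condition holds for a cherry of any weighted network. Conversely, it says that $\varphi(x)-\varphi(y)$ lies in the two-dimensional subspace of $V$ consisting of the vectors that are constant on $X-\{x,y\}$. By (F4), $\dim U(x,y)\le2$. So $x$ and $y$ lie in one component by Lemma~\ref{separate}. Three consecutive edges of a path do not form a triad, so by Lemma~\ref{triads} the path between $x$ and $y$ has two edges.
\end{proof}

For $Y\subseteq X$, let $\tau(Y)$ be the transcendence degree over $\mathbb Q$ of the field generated by the values $d(y,y')$ with $y,y'\in Y$. For a leaf $x$, put
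\[
\delta(N,x)=\tau(X)-\tau(X-\{x\}).
\]
By Lemma~\ref{weights}, a good network with $r$ reticulations satisfies
\begin{equation}\label{dimension}
\tau(X)=2n-3+2r.
\end{equation}
The next lemma is the main step of the proof.

\begin{lem}\label{retleaf}
Let $N$ be a good network with $n\geq3$, and let $x$ be a leaf. Then $x$ is a reticulation leaf if and only if $\delta(N,x)\ge4$.
\end{lem}

\begin{proof}
If $x$ is a reticulation leaf, then $\delta(N,x)=4$ by (\ref{dimension}). Suppose that it is not. We will bound $\delta$ at an early stage of the construction of $N$, and show that it does not increase afterwards. Choose the root $o\ne x$, and write $e_x$ for the pendant edge at $x$ in whichever network is being considered. Discarding the coordinate $x$ is the same as working modulo $\pi_{e_x}$.

Since the weights are generic, the Jacobian criterion shows that $\tau(Y)$ is the rank of the Jacobian of the distances on $Y$ with respect to the weights. Thus $\tau(Y\cup\{b\})\ge\tau(Y)+k$ if there are $k$ variations of the weights that fix the distances on $Y$ and move the vector $(d(b,y))_{y\in Y}$ in independent directions. Lengthening the pendant edge at $b$ adds a constant to this vector. So it suffices to move the restriction of $\varphi(b)$ to $Y$ in $k-1$ independent directions.

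\begin{sublemma}\label{step}
Let $G$ be a good network and let $b\neq x$ be a leaf of $G$. Suppose that either $b$ is in a cherry not containing $x$, or $b$ is a reticulation leaf that is not attached to a quartet pair with $e_x$ among its five edges. If $x$ is adjacent to a tree vertex in $G-b$, then $\delta(G,x)\le\delta(G-b,x)$.
\end{sublemma}

Let $Y$ be the set of leaves of $G$ other than $x$ and $b$. By (\ref{dimension}), we need one direction modulo $\pi_{e_x}$ in the first case, and three in the second. If $\{a,b\}$ is a cherry, slide the neighbour of $b$ along the pendant edge at $a$ in $G-b$. The flow of that edge is independent of $\pi_{e_x}$, as required.

Now let $b$ be attached to $(e,f)$ at the points $p$ and $q$. By (\ref{attach}), varying $\alpha$, $\beta$, and $\gamma$ moves $\varphi(b)$ in all directions of $W=W(e,f)$. This is enough if $\pi_{e_x}\notin W$. Otherwise, by Lemma~\ref{span} and the hypothesis, $(e,f)$ is not a quartet pair and we may assume that $e=e_x$.

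Let $u$ be the neighbour of $x$ in $G-b$, and let $\{e,g,g'\}$ be its triad, where $g$ is above $u$. There is a constant $c>0$ such that $\pi_g(y)=c\pi_{g'}(y)$ for every vertex $y$ other than $x$, $u$, and the head of an arc leaving $u$. By (O2), $f$ is not in this triad, so neither end of $f$ is one of these exceptions. Increase $\ell_g$ by $\varepsilon$ and decrease $\ell_{g'}$ by $c^2\varepsilon$. This fixes all distances between the leaves in $Y$ and the ends of $f$. For $y\in Y$, it changes $d(u,y)$ by
\[
\varepsilon\big(1-\pi_g(y)\big)^2-\varepsilon\pi_g(y)^2=\varepsilon\big(1-2\pi_g(y)\big).
\]
On $Y$ we have $\varphi(p)=\varphi(u)$, so $\varphi(b)$ moves in the direction $\pi_g$. By Lemma~\ref{span}(ii), $\pi_g\notin W$. Hence $W+\langle\pi_g\rangle$ has dimension three modulo $\pi_{e_x}$, and (\ref{step}) holds.

Let $T_i$ be the component of $N$ containing $x$.

\begin{sublemma}\label{nobranch}
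If $T_i$ has no branching vertex, then $\delta(N,x)\le3$.
\end{sublemma}

As $n\geq3$, it follows from (O1) that $T_0$ has a branching vertex. So $i\ge1$, and $T_i$ is a path from $v_i$ to $x$. Since $x$ is not a reticulation leaf, some arc leaves $T_i$. Let $T_j$ be the earliest component entered by such an arc. In $N_{j-1}$, the leaf $x$ is a reticulation leaf, attached to an admissible pair $(e_1,e_2)$ of $N^\circ=N_{j-1}-x$. The next network $G$ in the construction of $N$ is obtained from $N_{j-1}$ by attaching a reticulation leaf $b$ to $e_x$ and some edge $f$. By (O2), $f$ is an edge of $N^\circ$ other than $e_1$ and $e_2$.

Suppose that $\pi_f\in W(e_1,e_2)$ in $N^\circ$. By Lemma~\ref{span}, $(e_1,e_2)$ is a quartet pair and $f$ is incident with an end $s$ of its middle edge. Then $v_i$ lies on a cycle of length five in $N_{j-1}$. Also $N_j$ has a cycle $v_i,p,v_j,q,s,p'$, where $p$ and $q$ are the parents of $v_j$, and $p'$ is a parent of $v_i$. This is a cycle of type (S3), a contradiction.

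So $W(e_1,e_2)+\langle\pi_f\rangle$ has dimension four. Let $Y$ be the leaf set of $N^\circ$. Varying the attachment of $x$ and the point of attachment on $f$ moves the restriction of $\varphi(b)$ to $Y$ in all directions of this space. Hence $\tau(Y\cup\{b\})\ge\tau(Y)+5$, whereas $\tau(Y\cup\{b,x\})=\tau(Y)+8$ by (\ref{dimension}). Thus $\delta(G,x)\le3$. As $T_i$ has no branching vertex, (\ref{step}) applies to every later step of the construction, and (\ref{nobranch}) holds.

\medskip
From now on, assume that $T_i$ has a branching vertex. In $N_i$, let $s$ be the neighbour of $x$, let $t_1$ and $t_2$ be the other neighbours of $s$, and let $L=d(t_1,t_2)$. Call a reticulation of $N$ \emph{critical} if its parents lie on the edges of a quartet pair of $N_i$ with middle edge $st_1$ or $st_2$. We may order the components so that those of the critical reticulations directly follow $T_i$. Take the pruning that ends with these components, and reduce each of them to a single leaf by deleting leaves in cherries. This gives a good network $G$, consisting of $N_i$ and reticulation leaves $b_1,\dots,b_k$, where $k\geq 0$. We can build $N$ from $G$ by steps to which (\ref{step}) applies, because a reticulation attached to a quartet pair with $e_x$ among its five edges is critical. So it remains to show that $\delta(G,x)\le3$.

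For each $j$, let $s\,t(j)$ be the middle edge associated with $b_j$, and let $t'(j)$ be the other one of $t_1$ and $t_2$. One parent $p_j$ of the reticulation at $b_j$ lies on $sx$ or $s\,t'(j)$. The other parent $q_j$ lies on an edge at $t(j)$ other than the middle edge. Let $\gamma_j$ be the probability of the arc leaving $p_j$. Let $\alpha_j$ be the length of the common part of the paths from $t(j)$ to $p_j$ and from $t(j)$ to $t'(j)$, and let $\beta_j=d(t(j),q_j)$. Then
\[
\zeta_j:=z_{b_j}-z_{t(j)}=\gamma_j(z_{p_j}-z_{t(j)})+(1-\gamma_j)(z_{q_j}-z_{t(j)})+\epsilon_j,
\]
where $\epsilon_j$ is supported on the pendant edge at $b_j$. For vertices of $T_i$, the inner product $\langle z_{u'}-z_u,z_{w'}-z_w\rangle$ is the length of the common part of the paths from $u$ to $u'$ and from $w$ to $w'$, taken negatively if they traverse it in opposite directions.

Let $F$ be the field generated by the distances between the leaves of $G$ other than $x$.

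\begin{sublemma}\label{known}
The field $F$ contains $L$ and, for all $j$ and $m$, the numbers $A_j=\gamma_j\alpha_j$, $B_j=(1-\gamma_j)\beta_j$, and $I_{jm}=\langle\zeta_j,\zeta_m\rangle$.
\end{sublemma}

The vertex $s$ lies on no cycle of $N_i$, so deleting $x$ from $N_i$ and suppressing $s$ gives a good network. By Lemma~\ref{weights}, $F$ contains all distances between the vertices of this network, including $L$. Let $t=t(m)$. Of the three branches of $T_i$ at $t$, one contains both $x$ and $p_j$. So some branch contains none of $x$, $p_j$, and $q_j$. If $y\in X_i$ is a label in this branch, then $d(b_j,t)=d(b_j,y)-d(t,y)\in F$.

Inner products of differences of the vectors $z_u$ are rational linear combinations of distances, so $I_{jm}\in F$. Likewise, $\langle\zeta_j,z_y-z_{t(j)}\rangle\in F$ for all $y\in X_i-\{x\}$. This inner product equals $A_j$ if the path from $t(j)$ to the label $y$ contains $t'(j)$, and equals $B_j$ if it contains $q_j$. Thus (\ref{known}) holds.

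\begin{sublemma}\label{dependent}
If $j\ne m$, then $\gamma_j$ and $\gamma_m$ are algebraically dependent over $F$.
\end{sublemma}

If $p_j$ and $p_m$ both lie on $sx$, then either $A_j/\gamma_j=A_m/\gamma_m$ or $A_j/\gamma_j+A_m/\gamma_m=L$, according as $t(j)=t(m)$ or not. So assume that at most one of them lies on $sx$. If $t(j)\ne t(m)$, then
\[
I_{jm}=-\gamma_j\gamma_m(\alpha_j+\alpha_m-L)=L\gamma_j\gamma_m-A_j\gamma_m-A_m\gamma_j .
\]
If $t(j)=t(m)$, we may assume that $\alpha_j<\alpha_m$. Depending on the locations of $q_j$ and $q_m$, the number $I_{jm}$ is then one of
\[
A_j\gamma_m,\qquad A_j\gamma_m+B_j(1-\gamma_m),\qquad A_j\gamma_m+B_m(1-\gamma_j).
\]
We have $A_j\neq0$, and $A_j\ne B_j$ by genericity. So each of these relations is non-trivial, and (\ref{dependent}) holds.

By (\ref{dependent}), the field $F'=F(\gamma_1,\dots,\gamma_k)$ has transcendence degree at most one over $F$. By (\ref{known}), it contains every $\alpha_j$ and $\beta_j$. We finish by showing that all weights of $G$ lie in $F'(d(s,x),\eta)$ for a single number $\eta$.

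If no $p_j$ lies on $sx$, let $\eta=d(t_1,s)$. This locates $s$, while $\alpha_j$ and $\beta_j$ locate $p_j$ and $q_j$. Otherwise, let $p_m$ be the parent on $sx$ that is furthest from $s$, and let $\eta=d(s,p_m)$. Now $\alpha_m$ locates $s$. For any other $p_j$ on $sx$, we have $I_{jm}-\gamma_j\gamma_m d(s,p_j)\in F'$, and this locates $p_j$. In both cases, $I_{jj}$ then gives the length of the pendant edge at $b_j$. Therefore $\delta(G,x)\le1+2=3$, which completes the proof of the lemma.
\end{proof}

\section{Determining Networks From Distances}\label{proof}

Before proving Theorem~\ref{main}, we show that a reticulation leaf can be put back in only one way. As the competing network need not be tree-child, we have to consider attachments to arcs as well as to edges. For an arc $a=(w,v)$ of a tree-child network, let $S(a)$ be the line through $\varphi(w)$ with direction $\pi_{h(v)}$.

\begin{lem}\label{unique}
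Let $N$ be a good network, and let $b$ be a reticulation leaf attached to the edges $e$ and $f$ of $N'=N-b$. Let each of $e'$ and $f'$ be an edge or an arc of $N'$. Suppose that, on $X-\{b\}$,
\[
\varphi(b)=\mu\xi+(1-\mu)\xi',\qquad\text{where }0<\mu<1,\ \xi\in S(e'),\ \xi'\in S(f').
\]
Then $\{e',f'\}=\{e,f\}$. If $e'=e$, then $\mu$, $\xi$, and $\xi'$ are uniquely determined.
\end{lem}

\begin{proof}
We work in $N'$, and put $H=H(e,f)$ and $W=W(e,f)$. The three coefficients in (\ref{attach}) are algebraically independent over the field generated by the weights of $N'$. So an affine subspace that is defined over this field and contains $\varphi(b)$ contains $H$. The affine hull of $S(e')\cup S(f')$ is such a subspace, and it has dimension at most three. By Lemma~\ref{span}, it equals $H$.

\begin{sublemma}\label{noarc}
There is no arc $a$ of $N'$ with $S(a)\subseteq H$.
\end{sublemma}

Suppose that $a$ is such an arc. Let $v$ be its head, and let $p$ and $q$ be the parents of $v$, with probabilities $\lambda$ and $1-\lambda$. Then $\pi_{h(v)}\in W$. The segment of each edge listed in Lemma~\ref{span} lies in $H$, so $\varphi(v)\in H$. The position of the tail of $a$ also lies in $H$, and so $\varphi(p)-\varphi(q)\in W$ by (\ref{convex}).

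If $(e,f)$ is a quartet pair in $T_i$, then $v=v_i$ and $W$ vanishes on $Y_{i-1}$. By (F4), so does $U(p,q)$, contradicting Lemma~\ref{separate}. Hence $(e,f)$ is not a quartet pair, and we may assume that $h(v)=e$. Let $w$ be an end of $f$, and put
\[
c_g=\pi_g(v)-\pi_g(w),\qquad c'_g=\pi_g(p)-\pi_g(q).
\]
Consider the linear maps $\Lambda(\ell)=\sum_g\ell_gc_g\pi_g$ and $\Lambda'(\ell)=\sum_g\ell_gc'_g\pi_g$ into $V/\langle\pi_e,\pi_f\rangle$. Both are defined over the field $K$ generated by the probabilities of $N'$. At the lengths of $N'$, the vector $\Lambda'(\ell)$ is a multiple of $\Lambda(\ell)$. By genericity, their coordinates with respect to a basis over $K$ satisfy $\Lambda_j\Lambda'_m=\Lambda_m\Lambda'_j$ identically. By Lemma~\ref{span}(ii), $\Lambda$ has rank at least two, say with $\Lambda_1$ and $\Lambda_2$ independent. Then $\Lambda_1$ divides $\Lambda'_1$, and it follows that $\Lambda'=\kappa\Lambda$ for a constant $\kappa$. By Lemma~\ref{span}(ii) again, $c'_g=\kappa c_g$ for all $g\notin\{e,f\}$.

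By (O2), $f$ is incident with neither $p$ nor $q$. Let $g$ and $g'$ be the edges above and below $p$. The difference $\pi_g(y)-\pi_{g'}(y)$ equals one if $y=p$. For any other vertex $y$, it is the probability that the lineage of $y$ uses the arc $(p,v)$. Thus $c'_g-c'_{g'}=1$ and $c_g-c_{g'}=\lambda(1-\nu)$, where $\nu$ is the probability that the lineage of $w$ visits $v$. Repeating this at $q$, we obtain
\[
1=\kappa\lambda(1-\nu)\qquad\text{and}\qquad-1=\kappa(1-\lambda)(1-\nu).
\]
This is impossible as $0<\lambda<1$, so (\ref{noarc}) holds.

Therefore $e'$ and $f'$ are edges with flows in $W$. They are distinct and have no common end, as their segments span $H$. If $(e,f)$ is not a quartet pair, then $\{e',f'\}=\{e,f\}$ by Lemma~\ref{span}. Suppose that it is a quartet pair with middle edge $st$, where $e$ is incident with $s$. We may assume that $e'$ is incident with $s$ and $f'$ with $t$, and neither is $st$. Let $\bar e$ be the third edge at $s$, and choose labels $y$ and $\bar y$ of the component that are reached from $s$ through $e$ and $\bar e$, respectively. Consider the affine function that sends a position $\psi$ to the $y$-coordinate minus the $\bar y$-coordinate of $\psi-\varphi(s)$. It is positive on $S(e)$, negative on $S(\bar e)$, and zero on the segments of the edges at $t$. It is therefore positive at $\varphi(b)$, which forces $e'=e$. By symmetry, $f'=f$.

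The last statement follows from (\ref{attach}), since $\dim W=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{transfer}, it suffices to treat the case $d_M=d_N$. We use induction on $n$. If $n=2$, then $r=0$ by (O1), and both networks are a single edge. Let $n\ge3$.

The values of $d_M$ are polynomials in the weights of $M$, and they do not depend on the probabilities of a pair of parallel arcs. So, by (\ref{dimension}), $M$ has exactly $r$ reticulations and has no parallel arcs. Recall that $M$ has a cherry or a reticulation leaf.

First suppose that $\{x,y\}$ is a cherry of $M$. By Lemma~\ref{cherry}, it is a cherry of $N$. By induction, $M-x\cong N-x$. The lengths of the pendant edges at $x$ and $y$ are given in both networks by the formula in the proof of Lemma~\ref{weights}. Hence $M\cong N$.

Now suppose that $x$ is a reticulation leaf of $M$, and let $M'$, $p$, and $q$ be as in Lemma~\ref{delete}. Counting the weights of $M'$ gives
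\[
\tau(X-\{x\})\le2(n-1)-3+2(r-1)=\tau(X)-4 .
\]
By Lemma~\ref{retleaf}, $x$ is a reticulation leaf of $N$. The network $N'=N-x$ is good and has $r-1$ reticulations, so $M'\cong N'$ by induction. We identify these two networks.

By Lemma~\ref{delete}, $p$ and $q$ subdivide edges or arcs $e'$ and $f'$ of $N'$. The operations in the proof of that lemma preserve the distances between tree vertices and leaves. So if $e'$ is an edge, then the restriction of $\varphi(p)$ to $X-\{x\}$ lies in $S(e')$. If $e'$ is an arc $(w,v)$, then $w$ is joined to $p$ in $M$ by one or two edges whose flows on $X-\{x\}$ are multiples of $\pi_{h(v)}$, and again the restriction lies in $S(e')$. The same holds for $q$ and $f'$.

By (\ref{convex}) applied in $M$, the hypothesis of Lemma~\ref{unique} is satisfied. Thus $x$ is attached to the same two edges of $N'$ in $M$ as in $N$, at the same points and with the same probabilities. Finally, any one distance from $x$ shows that its pendant edges in $M$ and $N$ have the same length. Hence $M\cong N$.
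\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Each type of short cycle requires a cycle of length at most five in some pruning, so (i) follows from Theorem~\ref{main}.

For sharpness, attach a reticulation leaf $x$ to the pendant edges at $x_1$ and $x_4$ of the quartet tree $x_1x_2|x_3x_4$. Then attach a reticulation leaf $b$ to the pendant edges at $x$ and $x_1$. No pruning of the resulting network $N$ has a cycle of length less than five, but $N$ has a cycle of type (S2). So Lemma~\ref{necessary} gives a network $M\not\cong N$ with $d_M=d_N$ for an open set of weightings. The edges at the two reticulations of $M$ are the pendant edges at $x$ and $b$. If these are long enough, the weighting of $M$ lies in the image of the map $\Phi$ of Lemma~\ref{transfer}. Hence the example also applies to average distances.

For (ii), we may assume that $r\ge1$. The \emph{kernel} of a network is obtained by repeatedly deleting vertices of degree one and then suppressing the vertices of degree two other than reticulations, while remembering the arrowheads. For fixed $r$ there are finitely many kernels. Fix one, with $m$ edges and with $k$ vertices of degree two. Each network with this kernel is obtained by subdividing its edges and hanging a rooted binary tree from each vertex of degree two. The number of ways in which a given network arises is bounded in terms of $r$.

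If every edge of the kernel is subdivided at least five times, the result is a tree-child network. Each cycle of a pruning then contains a reticulation and at least five subdivision vertices, so (i) applies. Rooted binary phylogenetic trees have exponential generating function $B(z)=1-\sqrt{1-2z}$. So these constructions have generating function $B^{k+5m}(1-2z)^{-m/2}$, and their number is $\Theta(n!\,2^nn^{m/2-1})$. The constructions in which a given edge is subdivided fewer than five times have generating function
\[
(1+B+\dots+B^4)\,B^k\,(1-2z)^{-(m-1)/2},
\]
and their number is $O(n!\,2^nn^{m/2-3/2})$. Summing over edges and kernels proves (ii).
\end{proof}

\section{Discussion}\label{discussion}

Theorem~\ref{main} shows that a high level is not in itself an obstacle to identifying a network from averaged distances. Nor is the descent of one reticulation from another. For tree-child networks with generic weights, failures can arise only from short cycles, and sampling additional lineages that branch off a cycle lengthens it.

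It is necessary to look for short cycles in the prunings, and not only in the network. Take the tree with three leaves, and attach two reticulation leaves to the same two of its edges, in opposite orders along these edges. The resulting network has two cycles of length five and one of length six, and none of them is short. Yet it has eleven weights and only ten distances.

Three questions remain. The first is Conjecture~\ref{conj}. Condition (S3) is used only in the proof of (\ref{nobranch}). If the conjecture holds, then by Lemma~\ref{necessary} the absence of cycles of types (S1) and (S2) characterises the tree-child networks all of whose prunings are determined by their $f$-statistics in the sense of Theorem~\ref{main}. At present, we have this characterisation only among networks with no cycle of type (S3).

The second question concerns genericity. Theorem~\ref{level1} holds for all weights, whereas our argument relies on generic ones. We do not know whether two distinct weighted tree-child networks without short cycles can ever have the same distances.

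The third question is algorithmic. Transcendence degrees cannot be read from estimated distances, so our proof establishes uniqueness without giving a practical method. A polynomial-time reconstruction that tolerates small errors would turn Theorem~\ref{main} into a tool for inference.

\section*{Data Availability Statement}
No data were generated or analysed in this work.

\end{document}
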